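\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{protocol}{Protocol}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Pb}{\overline{\mathcal{P}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Egu}{\overline{\mathsf{E}}}
\newcommand{\Pgu}{\overline{\mathsf{P}}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\cl}{\operatorname{cl}}

\title{Minimax Duality for E-Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

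\begin{abstract}
E-processes extend testing by betting to composite hypotheses that have no useful supermartingales.
Their power on an event is described by the inverse-capital measure.
We show that this measure is the value of a game, for every hypothesis on sequences in a Polish space.
When Gambler plays first, she may ask World for finitely many approximate prices before each bet.
When World plays first, he announces a measure in the closure of the hypothesis, and may revise it by an arbitrarily small amount after each observation.
We prove minimax duality between the two in infinite time, for all $[0,1]$-valued Borel variables and with no condition on the hypothesis.
On finite alphabets, inverse capital then equals maximum probability for closed hypotheses with a local form of fork-convexity, which gives Ville's theorem for delayed bets.
For the classical hypotheses the two differ as much as possible: there is a Borel event that is null under every stationary law, but on which no e-process for i.i.d.\ coin flips diverges.
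\end{abstract}

\tableofcontents

\section{Introduction}

Martingales entered probability as the answer to an objection.
Von Mises had proposed to call a sequence random if no rule for selecting rounds could shift its frequencies, and Ville~\cite{ville} noticed that such a sequence can still break the law of the iterated logarithm.
His remedy was to let the gambler vary her stakes.
He proved that nothing is then left out: every event of probability zero makes some gambler infinitely rich.

Statisticians usually test a set $\Pc$ of laws, and here ordinary betting can be powerless.
A nonnegative process that is a supermartingale for every i.i.d.\ coin never increases~\cite{rrlk}.
Game-theoretic statistics therefore works with \emph{e-processes}, the nonnegative adapted processes with $\E_P E_\tau\le 1$ for all $P\in\Pc$ and all stopping times $\tau$~\cite{rgvs}.
Ruf, Larsson, Koolen and Ramdas~\cite{rlkr} compared two measures of the size of an event,
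\begin{equation}\label{eq:munu}
\mu(A)=\sup_{P\in\Pc}P(A),
\qquad
\nu(A)=\inf_{\tau:\,A\subseteq\{\tau<\infty\}}\ \sup_{P\in\Pc}P(\tau<\infty).
\end{equation}
The second is their \emph{inverse-capital measure}, the best level of a sequential test that rejects everywhere on $A$.
They showed that $\nu$ is an outer measure, and that some e-process tends to infinity on $A$ if and only if $\nu(A)=0$.
One always has $\mu\le\nu$, and they raised the question of when equality holds.
We say that \emph{Ville's theorem holds for $\Pc$} if $\mu=\nu$ on all Borel events.

Frongillo~\cite{frongillo} recently recast game-theoretic probability as minimax duality between two players, Gambler and World.
He proved a finite-time minimax theorem for hypotheses generated by per-round gambles, and the resulting price is $\mu$.
Among his open directions~\cite[\S 6.2]{frongillo} he asks for a game-theoretic theory of e-processes whose price is $\nu$, for the reason that $\mu$ suffices in his setting, and for the role of fork-convexity.

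This article supplies such a theory, together with its minimax theorem, for arbitrary $\Pc$ and in infinite time.
The main difficulty is to say what World plays when he goes first.
It cannot simply be a law, since $\nu$ need not be the upper envelope of any set of laws (Corollary~\ref{cor:coins}).
An example suggests the answer.

\subsection{Motivating example}\label{sec:example}

Let $\Pc$ consist of the laws $P_\theta$ of i.i.d.\ coin flips with bias $\theta\in[0.49,0.51]$.
Let $F$ be the event that the frequency of ones tends to $1/2$, and let
\[
A=\bigl(\{Y_1=1\}\cap F\bigr)\cup\bigl(\{Y_1=0\}\setminus F\bigr).
\]
Then $P_\theta(A)=1-\theta$, so $\mu(A)=0.51$.
Now suppose $\tau$ is finite on $A$.
Given $\epsilon>0$, there is an $n$ with $P_{1/2}(Y_1=1,\tau\le n)>1/2-\epsilon$, and the same bound holds for nearby $\theta\ne1/2$.
For those $\theta$ the test also stops almost surely on $\{Y_1=0\}$.
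Hence $\nu(A)=1$.

Here is how World could justify that price.
He announces a bias infinitesimally larger than $1/2$, that is, a limit point of the $P_\theta$ as $\theta\downarrow1/2$.
If the first flip is a one, he keeps this announcement forever, and the flips are fair.
If it is a zero, he settles on a real bias slightly above $1/2$.
In both cases $A$ occurs almost surely, and he can do this however small a revision Gambler allows.

Our main theorem says that maneuvers of this kind, repeated in every round, account for the whole difference between $\mu$ and $\nu$.

\subsection{Contributions}

We define two games for each hypothesis $\Pc$.
In the \emph{quoting game}, Gambler asks World for approximate probabilities of finitely many events, and then makes a bet that is unprofitable under every law matching his answers so far.
Let $\Pgu A$ be her cost of replicating $\ones_A$.
In the \emph{revision game}, World announces a measure, Gambler names a neighborhood to which his later announcements are confined, and the next observation is drawn from the announced measure.
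Let $u(\sigma,\psi)$ be the probability of $A$ when World uses the strategy $\sigma$ and Gambler uses $\psi$.
For every $\Pc$ and every Borel $A$, we prove
\begin{equation}\label{eq:chain}
\mu(A)\ \le\ \sup_\sigma\inf_\psi u(\sigma,\psi)\ =\ \inf_\psi\sup_\sigma u(\sigma,\psi)\ =\ \Pgu A\ =\ \nu(A).
\end{equation}
In detail, the results are as follows.
\begin{enumerate}
\item Sequential tests and strategies in the quoting game can be converted into each other, so $\Pgu=\nu$ (Theorem~\ref{thm:tests}).
\item The minimax theorem (Theorem~\ref{thm:minimax}), which is our main result. It covers all $[0,1]$-valued Borel variables. The hypothesis need not be convex, closed, dominated or measurable.
\item On a finite alphabet, Ville's theorem holds for closed hypotheses that are \emph{locally} fork-convex (Theorem~\ref{thm:fork}). These include hypotheses about forecasts made several steps ahead, for which supermartingales can be useless. Every Borel almost-sure statement for them has a pathwise proof by delayed bets (Corollary~\ref{cor:delay}).
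\item Ville's theorem fails, even for null events, in nondegenerate models with a continuous and consistently estimable parameter (Theorem~\ref{thm:fail}). This covers the i.i.d., exchangeable, stationary and independent hypotheses. For i.i.d.\ hypotheses on a finite alphabet, $\mu$ and $\nu$ have the same Borel null sets exactly when $\Pc$ is countable and closed (Theorem~\ref{thm:classify}).
\end{enumerate}

\subsection{Relationship to the literature}

\paragraph{Game-theoretic probability}
Infinite-time duality is known for binary forecasting~\cite{vovk} and for finite alphabets~\cite[Theorem 9.7]{sv}, while Frongillo~\cite{frongillo} treats Polish spaces in finite time.
An older theorem of Maitra, Purves and Sudderth~\cite{mps} says, in our notation, that $\mu=\nu$ for the laws available in a measurable gambling house on a Polish space.
All of these results concern hypotheses that constrain each one-step conditional law separately.
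We remove that restriction, and the dual side of the theorem changes as a result.

\paragraph{Game-theoretic statistics}
An e-process is usually interpreted as the least of many fortunes, one for each $P\in\Pc$~\cite{rrlk,rgvs}.
The quoting game uses one fortune, and gives World finitely many options at each move.
Clerico~\cite{clerico} describes the e-processes of conditionally constrained hypotheses.
Larsson, Ruf and Ramdas~\cite{lrr} use closures among finitely additive measures to characterize non-sequential testability, and we use the same topology.
The examples with $\mu\ne\nu$ in~\cite[\S 2]{rlkr} arise because a limit of laws in $\Pc$ gives the event more mass.
In \S\ref{sec:example} and Corollary~\ref{cor:coins} the hypothesis is already weakly compact.
That compactness is not enough in general can be read off from Preiss's theorem that the rationals are not a Prokhorov space~\cite{preiss}.
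Our point is that the failure occurs for the standard statistical models.

\paragraph{Infinite games}
The revision game is a version, with chance moves, of the strong Choquet game~\cite[\S 8.D]{kechris}.
Our proof turns a winning strategy in a deterministic game into a submartingale.
This device is Martin's, from his work on Blackwell games~\cite{martin98}; see also~\cite{ms}.
The closest relative of our result on delay is Shmaya's determinacy theorem for games with eventual perfect monitoring~\cite{shmaya}, which also replaces hidden choices by public announcements.

\section{E-processes via a quoting game}

\subsection{Basic definitions}

Let $\Y$ be a Polish space and $\Omega=\Y^\infty$, with Borel $\sigma$-algebra $\F$, coordinates $Y_t$, and filtration $\F_t=\sigma(Y_1,\dots,Y_t)$.
A \emph{law} is a countably additive probability measure on $\F$.
A \emph{hypothesis} is any nonempty set $\Pc$ of laws.
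A \emph{variable} is a function $X:\Omega\to[0,1]$.
Given $\epsilon>0$, we always write $\epsilon_t=2^{-t}\epsilon$.

Gambler observes the data with finite precision of her own choosing, and may go back to read old data more closely.
To make sure that she eventually sees everything, fix finite partitions $\pi^0_t\subseteq\F_t$ of $\Omega$, $t\ge1$, such that any two sequences are separated by one of them.
When $\Y$ is finite, we take $\pi^0_t$ to be the atoms of $\F_t$.

\begin{definition}[Reading]
A \emph{reading} of a nonempty set $D\in\F_{t-1}$ in round $t$ is a partition of $D$ into finitely many nonempty sets in $\F_t$, each contained in a cell of $\pi^0_t$.
\end{definition}

For finite $\Y$ there is thus no choice: round $t$ reveals $Y_t$.
In general, successive readings produce cells $\Omega=D_0\supseteq D_1\supseteq\cdots$ with at most one common point.
If there is such a point $\omega$, we say that the cells \emph{realize} $\omega$, and put $X(D_\bullet)=X(\omega)$.
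Otherwise we put $X(D_\bullet)=0$.

In the following protocol, $K_t$ is Gambler's capital and $\Theta_t$ is the set of laws that World has not yet ruled out.

\begin{protocol}[Quoting game]\label{pr:quote}
Start with $D_0=\Omega$, $\Theta_0=\Pc$ and $K_0=\alpha\ge0$. For $t=1,2,\dots$:
\begin{enumerate}
\item Gambler asks a \emph{question} $(L,n)$, where $L\subseteq\F$ is finite and $n\ge1$ is an integer.
\item World gives a \emph{quote} $q:L\to\{0,\frac1n,\dots,1\}$ such that
\[
C_t:=\{P\in\Theta_{t-1}: |P(B)-q(B)|<1/n\text{ for all }B\in L\}\ne\varnothing.
\]
\item Gambler chooses a reading $\pi$ of $D_{t-1}$ and a \emph{bet} $z:\pi\to[0,\infty)$ such that
\begin{equation}\label{eq:fair}
\sum_{D\in\pi}P(D)z(D)\le K_{t-1}P(D_{t-1})\qquad\text{for all }P\in C_t.
\end{equation}
\item World chooses $D_t\in\pi$ such that $\Theta_t:=\{P\in C_t:P(D_t)>0\}\ne\varnothing$. Set $K_t=z(D_t)$.
\end{enumerate}
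\end{protocol}

Both players always have a legal move.
World need not have a law in mind, and $\bigcap_t\Theta_t$ may be empty.
He must only avoid contradicting the hypothesis in finite time.
Strategies are arbitrary functions of the earlier moves.

\begin{definition}[Upper expectation]
Let $\Egu X$ be the infimum of those $\alpha$ from which Gambler has a strategy ensuring $\liminf_tK_t\ge X(D_\bullet)$ in every play.
Let $\Pgu A=\Egu\ones_A$.
\end{definition}

Since constant bets are legal, $\Egu X\le1$.
The link with probability is that World may choose to follow a law.

\begin{lemma}[Honest play]\label{lem:honest}
Fix a strategy for Gambler, a position after round $t$, and $P\in\Theta_t$.
Draw $\omega$ from $P(\cdot\mid D_t)$.
From now on let World quote a fixed nearest grid point to each $P(B)$, and choose the cell containing $\omega$.
Then almost surely all his moves are legal, and $(K_s)_{s\ge t}$ is a supermartingale for the filtration generated by the cells.
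\end{lemma}
\begin{proof}
Rounding errors are at most $1/(2n)$, so no quote rules out $P$.
Only countably many cells can occur, so almost surely each chosen cell has positive $P$-probability.
Thus $P\in\Theta_s\subseteq C_s$ for all $s>t$, and \eqref{eq:fair} is the supermartingale inequality.
\end{proof}

\begin{remark}
Each strategy defines a gamble $Z(\omega)$, the infimum of $\liminf_tK_t-K_0$ over the plays that follow the strategy and realize $\omega$.
These gambles form a gamble space in the sense of~\cite{frongillo}, and $\Egu$ is its upper expectation on our variables.
One need only check that if $\alpha+Z\ge X$, then the same increments are affordable from $\alpha$.
This follows from Lemma~\ref{lem:honest} and Fatou's lemma, which give $\alpha+K_t-K_0\ge\E_P[X\mid D_t]\ge0$ for $P\in\Theta_t$.
\end{remark}

\subsection{Tests and strategies}

\begin{theorem}\label{thm:tests}
For every hypothesis $\Pc$ and every $A\subseteq\Omega$, we have $\Pgu A=\nu(A)$.
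\end{theorem}
\begin{proof}
\emph{From a test to a strategy.}
Let $\tau$ be a stopping time with $A\subseteq U:=\{\tau<\infty\}$, and let $K_0=\mu(U)+\epsilon$.
Until she stops betting with capital $1$, Gambler will maintain
\begin{equation}\label{eq:invariant}
m_t:=\inf_{P\in\Theta_t}P(D_t)>0,
\qquad
K_t\ge\sup_{P\in\Theta_t}P(U\mid D_t)+\epsilon_t.
\end{equation}
This holds for $t=0$.
In round $t$ she plans a reading $\pi$ whose cells decide whether $\tau\le t$.
She asks about the events $D$ and $D\cap U$ for $D\in\pi$, with $n$ so large that $4|\pi|/n\le\epsilon_tm_{t-1}$.

Call $D$ \emph{cheap} if $q(D)\le1/n$.
For cheap $D$ she sets $z(D)=1$, so that $P(D)z(D)<2/n$ on $C_t$.
Any other cell has $P(D)>1/n$ on $C_t$, and she sets $z(D)=\sup_{P'\in C_t}P'(U\mid D)+\epsilon_t$.
For such a cell and $P,P'\in C_t$,
\[
P(D)P'(U\mid D)\le P'(D\cap U)+2/n\le P(D\cap U)+4/n.
\]
Summing over the cells, for $P\in C_t$ we get
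\[
\sum_{D\in\pi}P(D)z(D)\le P(D_{t-1}\cap U)+2\epsilon_tP(D_{t-1})\le K_{t-1}P(D_{t-1}),
\]
so the bet is legal.
If World chooses a cheap cell, she keeps capital $1$ forever.
Otherwise \eqref{eq:invariant} holds again.
In either case $K_t\ge1$ whenever $D_t$ contains a point with $\tau\le t$.
Hence $\Pgu A\le\mu(U)+\epsilon$, and so $\Pgu A\le\nu(A)$.

\emph{From a strategy to a test.}
Fix a strategy that replicates $\ones_A$ from $\alpha$, and let $0<c<1$.
World has finitely many options at each move, so the positions that follow the strategy form a finitely branching tree.
Let $N_t$ be the union of the cells $D_t$ over those positions after round $t$ for which $K_0,\dots,K_t<c$.
The sets $N_t\in\F_t$ decrease, so $\tau(\omega)=\inf\{t:\omega\notin N_t\}$ is a stopping time.

If $\tau(\omega)=\infty$, K\H{o}nig's lemma gives a play that realizes $\omega$ and has $K_t<c$ for all $t$.
Then $\omega\notin A$.
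If $\tau(\omega)<\infty$, the capital reaches $c$ in every play that realizes $\omega$, including the honest play for any $P\in\Pc$ when that play is legal.
Lemma~\ref{lem:honest} and Ville's inequality give $P(\tau<\infty)\le\alpha/c$.
Thus $\nu(A)\le\alpha/c$, and we let $c\uparrow1$.
\end{proof}

The questions are what e-processes add to supermartingales, as the latter can be played without any.

\begin{proposition}\label{prop:super}
Let $M$ be a nonnegative adapted process that is a supermartingale under every $P\in\Pc$, and let $c,\epsilon>0$.
Starting from $M_0+\epsilon$, and always taking $L=\varnothing$, Gambler can ensure that $K_t\ge\min(M_t,c)$ everywhere on $D_t$, for all $t$ and in every play.
\end{proposition}
\begin{proof}
Let $M'_t=\min(M_t,c)$.
The function $\epsilon_t\lceil M'_t/\epsilon_t\rceil+\epsilon_t$ takes finitely many values, and lies between $M'_t+\epsilon_t$ and $M'_t+\epsilon_{t-1}$.
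Gambler chooses a reading on whose cells it is constant, and uses it as her bet.
For each $P\in\Pc$, the left side of \eqref{eq:fair} is then at most $\E_P[(M'_{t-1}+\epsilon_{t-1})\ones_{D_{t-1}}]\le K_{t-1}P(D_{t-1})$.
\end{proof}

In particular, the law-dependent null sets in the third open direction of~\cite[\S 6.2]{frongillo} cause no trouble in this protocol, because \eqref{eq:fair} involves only integrals over cells.

\section{The minimax theorem}

\subsection{When World plays first}

Let $\Pb$ be the closure of $\Pc$ in $[0,1]^{\F}$ with the product topology.
It is compact, its members are finitely additive probabilities, and $Q\mapsto Q(B)$ is continuous for each $B\in\F$.
In this section, open sets and closures are relative to $\Pb$.

\begin{protocol}[Revision game]\label{pr:revise}
Start with $D_0=\Omega$ and $V_0=\Pb$. For $t=1,2,\dots$:
\begin{enumerate}
\item World announces $Q_t\in V_{t-1}$ with $Q_t(D_{t-1})>0$.
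\item Gambler chooses a reading $\pi$ of $D_{t-1}$ and an open set $V_t$ with $Q_t\in V_t\subseteq V_{t-1}$.
\item A cell $D_t\in\pi$ is drawn with probability $Q_t(D_t)/Q_t(D_{t-1})$.
\end{enumerate}
World receives $X(D_\bullet)$.
\end{protocol}

World may always repeat his last announcement.
Strategies $\sigma$ for World and $\psi$ for Gambler determine a finitely branching tree of positions, and a countably additive probability on its branches.
No measurability is required of the strategies.
For Borel $X$ the payoff is a Borel function of the branch (Lemma~\ref{lem:measurable}), and we write $u(\sigma,\psi)$ for its expectation.
If $\sigma$ always announces the same $P\in\Pc$, then $u(\sigma,\psi)=\E_PX$.

\begin{theorem}[Minimax duality]\label{thm:minimax}
For every hypothesis $\Pc$ and every Borel $X:\Omega\to[0,1]$,
\[
\sup_\sigma\inf_\psi u(\sigma,\psi)=\inf_\psi\sup_\sigma u(\sigma,\psi)=\Egu X.
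\]
For $X=\ones_A$, the common value is $\nu(A)$.
\end{theorem}

Thus an almost-sure statement about $\Pc$ has an e-process exactly when sufficiently small revisions make its failure arbitrarily unlikely.
When there is no e-process, a single strategy for World certifies this against all tests at once.

\subsection{Determinacy}

Consider an infinite two-player game of perfect information, with arbitrary sets of moves and a legal move at every position.
The plays extending a given position form a basic open set.
The \emph{quasi-Borel} sets of plays form the smallest $\sigma$-algebra that contains the open sets and is closed under unions of families, of any size, whose members lie in pairwise disjoint open sets.

\begin{theorem}[Martin~\cite{martin90}]\label{thm:martin}
If the set of plays won by the first player is quasi-Borel, then one of the players has a winning strategy.
\end{theorem}

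This is a theorem of ZFC.
We need it because Gambler's readings have no common bound on their Borel rank.
For finite $\Y$, ordinary Borel determinacy is enough.

\begin{lemma}\label{lem:measurable}
For Borel $X$, the payoff $X(D_\bullet)$ is quasi-Borel measurable on the plays of Protocol~\ref{pr:quote}.
It is Borel on the branches determined by a pair of strategies in Protocol~\ref{pr:revise}.
\end{lemma}
\begin{proof}
Let $\iota:\Omega\to\prod_t\pi^0_t$ send each sequence to the cells containing it.
This map is Borel and injective, so it carries Borel sets to Borel sets~\cite[Corollary 15.2]{kechris}.
For a play, let $b\in\prod_t\pi^0_t$ list the cells containing $D_1,D_2,\dots$.
Then $b$ is a continuous function of the play.
The play realizes a sequence if and only if $b\in\iota(D_t)$ for all $t$, and in that case $X(D_\bullet)=X(\iota^{-1}b)$.

For fixed $t$, the condition $b\in\iota(D_t)$ is Borel within each of the disjoint open sets given by the positions after round $t$.
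It is therefore quasi-Borel.
If there are only countably many positions, it is Borel.
\end{proof}

\subsection{Proof of the minimax theorem}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The last sentence is Theorem~\ref{thm:tests}.
Since $\sup\inf\le\inf\sup$, two inequalities remain.
In each, one player of the revision game privately runs a \emph{shadow} play of the quoting game with the same cells $D_t$.

\medskip\noindent
\emph{Gambler's side: $\inf_\psi\sup_\sigma u\le\Egu X$.}
Fix a strategy that replicates $X$ from $\alpha$ in the quoting game.
When World announces $Q_t$, Gambler answers that strategy's next question $(L,n)$ with a nearest grid point $q(B)$ to each $Q_t(B)$, and puts
\[
V_t=\{Q\in V_{t-1}:|Q(B)-q(B)|<1/n\text{ for all }B\in L\}.
\]
By induction, $C_t$ is the intersection of $\Pc$ with the open set $\{Q\in V_t:Q(D_{t-1})>0\}$.
This open set contains $Q_t$, so $Q_t\in\cl C_t$.
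In particular the quote is legal.
The strategy now supplies a reading and a bet, and Gambler plays that reading together with $V_t$.

The drawn cell has $Q_t(D_t)>0$, so some $P\in C_t$ has $P(D_t)>0$, and the cell is a legal shadow move.
Moreover \eqref{eq:fair} extends to $Q_t$ by continuity.
Hence the shadow capital is a nonnegative supermartingale whatever World's strategy.
Fatou's lemma gives $u\le\E\liminf_tK_t\le\alpha$.

\medskip\noindent
\emph{World's side: $\sup_\sigma\inf_\psi u\ge\Egu X$.}
We may assume $\Egu X>0$.
Let $0\le\alpha<\Egu X$ and $\epsilon>0$.
Consider the quoting game from $\alpha$ with bets restricted to values in $[0,1]$, and let Gambler win if $\liminf_tK_t\ge X(D_\bullet)$.
She has no winning strategy.
Each $K_t$ is continuous in the play, so Lemma~\ref{lem:measurable} and Theorem~\ref{thm:martin} give World a winning strategy $\rho$.
Against $\rho$ the capital never equals $1$, since Gambler could then hold it there and win.

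We build a strategy $\sigma$ in the revision game.
It keeps a shadow position that follows $\rho$ and satisfies
\begin{equation}\label{eq:shadow}
\cl\Theta_t\subseteq\{Q\in V_t:Q(D_t)>0\},
\end{equation}
unless and until it abandons the shadow.
Condition \eqref{eq:shadow} holds for $t=0$.
Suppose it holds after round $t-1$.

\emph{Step 1: the announcement.}
Order the questions $\kappa=(L,n)$ by inclusion of $L$ and size of $n$.
This is a directed set.
Let $C_\kappa\subseteq\Theta_{t-1}$ be the set resulting from $\rho$'s answer to $\kappa$ at the current shadow position, and pick $P_\kappa\in C_\kappa$.
World announces a cluster point $Q_t\in\cl\Theta_{t-1}$ of the net $(P_\kappa)$.
This is legal by \eqref{eq:shadow}.

Every neighborhood $W$ of $Q_t$ contains $\cl C_\kappa$ for some $\kappa$.
Indeed, $W$ contains a closed set of the form
\[
\{Q\in\Pb:|Q(B)-Q_t(B)|\le3/n\text{ for all }B\in L\}.
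\]
Choose $\kappa\ge(L,n)$ with $|P_\kappa(B)-Q_t(B)|<1/n$ for $B\in L$.
Members of $C_\kappa$ differ by less than $2/n$ on these events, so $C_\kappa$ lies in that closed set.

\emph{Step 2: the shadow question.}
Gambler replies with $\pi$ and $V_t$.
Put $p(D)=Q_t(D\mid D_{t-1})$ for $D\in\pi$.
Let $W$ be the set of $Q\in V_t$ such that
\[
Q(D)>0\text{ whenever }p(D)>0,
\qquad
\sum_{D\in\pi}|Q(D\mid D_{t-1})-p(D)|<\epsilon_t.
\]
This is a neighborhood of $Q_t$.
In the shadow, World has Gambler ask a question $\kappa$ with $\cl C_\kappa\subseteq W$, and answers by $\rho$.

\emph{Step 3: what $\rho$ concedes.}
For $D\in\pi$, let $h(D)$ be the supremum of $z(D)$ over all legal bets $z:\pi\to[0,1]$ to which $\rho$ would now reply with $D$.
Put $h(D)=0$ if there are none.
We claim that
\begin{equation}\label{eq:concede}
\sum_{D\in\pi}p(D)h(D)\ge K_{t-1}-2\epsilon_t.
\end{equation}
Suppose not, and let $z=\min(1,h+\epsilon_t)$.
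For $P\in C_\kappa\subseteq W$,
\[
\sum_{D\in\pi}P(D\mid D_{t-1})z(D)\le\sum_{D\in\pi}p(D)h(D)+2\epsilon_t<K_{t-1},
\]
so $z$ is legal.
Let $D$ be $\rho$'s reply.
Then $z(D)\le h(D)$ by the definition of $h$, which forces $z(D)=1$.
This is impossible against $\rho$, and \eqref{eq:concede} follows.

\emph{Step 4: the shadow bet.}
The cell $D_t$ is now drawn from $p$.
If $h(D_t)>0$, World picks a legal bet $z$ to which $\rho$ replies with $D_t$ and for which $z(D_t)\ge h(D_t)-\epsilon_t$.
He appends this bet and reply to the shadow.
Since $\cl\Theta_t\subseteq W$ and $p(D_t)>0$, condition \eqref{eq:shadow} is preserved.
If $h(D_t)=0$, he abandons the shadow and repeats $Q_t$ forever, and we set $K_s=0$ for all $s\ge t$.

\medskip
This defines $\sigma$.
Against any $\psi$, inequality \eqref{eq:concede} and Step 4 give
\[
\E[K_t\mid D_1,\dots,D_{t-1}]\ge K_{t-1}-3\epsilon_t,
\]
which also holds after abandonment.
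So $K_t+3\sum_{s=1}^t\epsilon_s$ is a bounded submartingale.
Hence $K_t$ converges almost surely to some $K_\infty$, and $\E K_\infty\ge\alpha-3\epsilon$.
If the shadow is never abandoned, it is a play following $\rho$, and $K_\infty<X(D_\bullet)$.
Otherwise $K_\infty=0\le X(D_\bullet)$.
Therefore $u(\sigma,\psi)\ge\alpha-3\epsilon$ for all $\psi$.
Let $\epsilon\downarrow0$ and $\alpha\uparrow\Egu X$.
\end{proof}

\section{When Ville's theorem holds}\label{sec:holds}

By Theorem~\ref{thm:minimax}, to prove Ville's theorem for $\Pc$ it is enough to show that small revisions keep the law of the data close to $\Pc$.
The event itself then plays no part in the argument.

In this section $\Y$ is finite and $\Pc$ is weakly closed.
For a finite string $s$, let $[s]$ be the set of sequences that extend it.
Write $\|\cdot\|$ for the total variation norm of a signed measure, and $\|\cdot\|_n$ for the norm of its restriction to $\F_n$.
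Weak convergence of laws is metrized by
\[
d(P,P')=\sum_{n\ge1}2^{-n}\|P-P'\|_n\le\|P-P'\|.
\]

Each $Q\in\Pb$ agrees on the sets $[s]$ with a unique law $Q^\circ$.
The map $Q\mapsto Q^\circ$ is continuous for $d$ and fixes $\Pc$, so it takes values in $\Pc$.
A pair of strategies in the revision game determines a law $G$ of the data.
If $G[s]>0$, let $P^s=Q^\circ$, where $Q$ is World's announcement after seeing $s$.
Then
\begin{equation}\label{eq:G}
G[sy]=G[s]\,P^s[sy]/P^s[s],\qquad y\in\Y.
\end{equation}

\subsection{Local fork-convexity}

A fork-convex hypothesis~\cite{rrlk} allows one to switch from any of its laws to any other in the light of the data.
We ask this only for nearby laws, and only approximately.

\begin{definition}[Local fork-convexity]\label{def:fork}
$\Pc$ is \emph{locally fork-convex} if for every $t\ge1$ and $\eta>0$ there is a $\delta>0$ with the following property.
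Whenever $P$ and $(P_s)_{s\in\Y^t}$ belong to $\Pc$, and $d(P_s,P)<\delta$ for all $s$, some $R\in\Pc$ satisfies
\[
\Bigl\|R-\sum_{s\in\Y^t}\ones_{[s]}P_s\Bigr\|<\eta.
\]
\end{definition}

Every hypothesis defined by one-step conditional constraints has this property.
One lets $R$ follow $P$ until time $t$ and $P_s(\cdot\mid[s])$ afterwards, keeping $P$ where $P_s[s]=0$.
The error is $\sum_s|P[s]-P_s[s]|$.

\begin{theorem}\label{thm:fork}
Let $\Y$ be finite, and let $\Pc$ be weakly closed and locally fork-convex.
Then $\Egu X=\sup_{P\in\Pc}\E_PX$ for all Borel $X:\Omega\to[0,1]$.
In particular, $\mu=\nu$ on all Borel events.
\end{theorem}
\begin{proof}
Constant announcements give the inequality $\ge$.
For the other, we show that Gambler can force $G$ to lie within $3\epsilon$ of $\Pc$ in norm.
Theorem~\ref{thm:minimax} then completes the proof.

The pasted measure in Definition~\ref{def:fork} has $d$-distance at most $c_t\delta$ from $P$, where $c_t$ depends only on $t$ and $|\Y|$.
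We may therefore choose $\delta=\delta_t(\eta)$ so that $R$ also satisfies $d(R,P)<\eta$.
Set
\[
\eta_0=\epsilon,\qquad
\eta_t=\min\bigl\{\tfrac12\delta_t(\eta_{t-1}),\ \epsilon(4|\Y|)^{-t}\bigr\}.
\]
Gambler plays $V_t=\{Q\in V_{t-1}:d(Q^\circ,Q_t^\circ)<\eta_t\}$.
Fix any strategy for World, and put $P^{sy}=P^s$ whenever $G[sy]=0$.
Then $d(P^{sy},P^s)<\eta_{|s|+1}$ for all $s$ and $y$.

Fix a horizon $N$.
By backward induction we choose $R^s\in\Pc$ with $d(R^s,P^s)<\eta_{|s|}$ for $|s|\le N$.
For $|s|=N$ take $R^s=P^s$.
For $|s|=t<N$ we have $d(R^{sy},P^s)<2\eta_{t+1}\le\delta_{t+1}(\eta_t)$.
Paste at time $t+1$, using $R^{sy}$ on each $[sy]$ and $P^s$ elsewhere.
This gives $R^s\in\Pc$ with $d(R^s,P^s)<\eta_t$ and
\[
\Bigl\|\ones_{[s]}R^s-\sum_y\ones_{[sy]}R^{sy}\Bigr\|<\eta_t.
\]
Let $R_N$ be the law obtained at the empty string.
Telescoping gives
\begin{equation}\label{eq:telescope}
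\Bigl\|R_N-\sum_{|s|=N}\ones_{[s]}P^s\Bigr\|\le\sum_{t=0}^{N-1}|\Y|^t\eta_t\le2\epsilon.
\end{equation}

Next let $a_t=\sum_{|s|=t}|G[s]-P^s[s]|$, so that $a_0=0$.
By \eqref{eq:G} we have $\sum_y|G[sy]-P^s[sy]|=|G[s]-P^s[s]|$, and this also holds when $G[s]=0$.
Since $|P^s[sy]-P^{sy}[sy]|\le2^t\eta_t$ for $|sy|=t$, it follows that
\[
a_t\le a_{t-1}+|\Y|^t2^t\eta_t\le a_{t-1}+\epsilon_t.
\]
Thus $a_N\le\epsilon$, and \eqref{eq:telescope} gives $\|R_N-G\|_N\le3\epsilon$.
A weak cluster point $R\in\Pc$ of $(R_N)$ satisfies $\|R-G\|_n\le3\epsilon$ for every $n$, and hence $\|R-G\|\le3\epsilon$.
\end{proof}

On finite alphabets, this explains why $\mu$ suffices for the sequentially consistent hypotheses of~\cite{frongillo}.
They already allow World to change his law after each observation, so revisions give him nothing new.

\subsection{Delayed bets}

Let $\Y$ be a finite set of reals containing both a positive and a negative number.
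Let $\ell(t)$ be integers with $0\le\ell(t)<t$ and $\ell(t)\to\infty$, and let
\[
\Pc_\ell=\{P:\E_P[Y_t\mid\F_{\ell(t)}]=0\text{ for all }t\}.
\]
Hypotheses of this form arise in evaluating forecasts made several steps ahead~\cite{hz}.
They can be very far from fork-convex.
Take $\Y=\{-1,1\}$ and $\ell(t)=\max(t-2,0)$.
For each $t\ge2$, the hypothesis contains the two laws under which $Y_t=\pm Y_{t-1}$ and all other coordinates are independent fair signs.
So no $\Pc_\ell$-supermartingale can increase after the first round.

\begin{corollary}\label{cor:delay}
For $\Pc_\ell$ and every Borel $A$, we have $\mu(A)=\nu(A)$.
This number is the infimum of those $\alpha$ for which there are stakes $\beta_t$, depending only on $y_1,\dots,y_{\ell(t)}$, such that $K_t=\alpha+\sum_{i\le t}\beta_iy_i$ is nonnegative on every sequence and $\liminf_tK_t\ge1$ on $A$.
\end{corollary}
\begin{proof}
The hypothesis is defined by the weakly continuous constraints $\int_{[s]}Y_t\,dP=0$, indexed by pairs $(t,s)$ with $|s|=\ell(t)$.
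So it is weakly closed.
Let $\lambda$ be a mean-zero distribution with full support on $\Y$.
Draw the coordinates independently from $\lambda$, except that on $[s]$ the coordinate $Y_t$ is set to a fixed nonzero value.
The resulting law violates the constraint $(t,s)$, with a sign of our choice, and satisfies all the others.

Now paste at time $r$ as in Definition~\ref{def:fork}.
The pasted measure satisfies every constraint with $\ell(t)\ge r$.
It violates the finitely many others by $O(\delta)$, and has mass $1+O(\delta)$.
Adding nonnegative $O(\delta)$ multiples of the laws just described, and normalizing, gives a member of $\Pc_\ell$ at distance $O(\delta)$.
Theorem~\ref{thm:fork} therefore gives $\mu(A)=\nu(A)$.

If stakes exist for $\alpha$, then $\E_PK_t=\alpha$ for $P\in\Pc_\ell$, and Fatou's lemma gives $\mu(A)\le\alpha$.
Conversely let $\alpha>\nu(A)$, and choose $\tau$ finite on $A$ with $\mu(\tau<\infty)\le\alpha$.
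Any distribution on $\Y^N$ satisfying the constraints with $t\le N$ extends to a member of $\Pc_\ell$ by independent draws from $\lambda$.
Linear programming duality thus gives delayed stakes $\beta^N_1,\dots,\beta^N_N$ whose capital satisfies $K^N_N\ge\ones\{\tau\le N\}$ everywhere.
Under $\lambda^\infty$ this capital is a martingale, so for $t\le N$,
\[
\ones\{\tau\le t\}\le K^N_t\le\frac{\alpha}{\lambda(y_1)\cdots\lambda(y_t)}.
\]
Each of the countably many stakes is therefore bounded as $N$ varies.
A diagonal subsequence converges to stakes with $K_t\ge\ones\{\tau\le t\}$ for all $t$.
\end{proof}

\section{When Ville's theorem fails}

\subsection{Estimable parameters}

In \S\ref{sec:example}, World used one small revision to record the first flip in the limiting bias.
By repeating the maneuver he can record the entire sequence there.
The proof below carries this out against a given test, with Baire category in place of limit points.
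We again allow any Polish $\Y$.

\begin{theorem}\label{thm:fail}
Let $S$ be an uncountable compact subset of a Polish space $T$, and suppose $\Pc$ contains laws $(P_\theta)_{\theta\in S}$ such that
\begin{enumerate}
\item $\theta\mapsto P_\theta(B)$ is continuous for every $B\in\bigcup_t\F_t$;
\item there are $\F_t$-measurable estimators $\hat\theta_t:\Omega\to T$ with $\hat\theta_t\to\theta$ almost surely under each $P_\theta$.
\end{enumerate}
Let $\xi=(\xi_k)_{k\ge1}$ be any adapted $\{0,1\}$-valued process.
Then there is a Borel map $g:S\to\{0,1\}^\infty$ such that the Borel event
\begin{equation}\label{eq:bad}
A=\{\hat\theta_t\text{ does not converge}\}\ \cup\ \{\hat\theta_t\to\theta\text{ for some }\theta\in S\text{ with }\xi=g(\theta)\}
\end{equation}
has $\nu(A)=1$.
If $\xi$ has an atomless distribution under $P_\theta$, then $P_\theta(A)=0$.
\end{theorem}
\begin{proof}
The last claim holds because $P_\theta(A)=P_\theta(\xi=g(\theta))$.
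For the first, we may replace $S$ by a Cantor subset, and extend $g$ by a constant afterwards.
Identify $S$ with the space of binary arrays $\{0,1\}^{\N\times\N}$, and let $g_k(\theta)=\limsup_j\theta_{k,j}$.
A \emph{$k$-box} is a set of arrays obtained by prescribing the first $k$ rows and finitely many other entries.

Let $\tau$ be a stopping time and $U=\{\tau<\infty\}$, and suppose $P_\theta(U)<1$ for all $\theta\in S$.
We show that $A\not\subseteq U$.
Starting from $F_0=S$, $H_0=\Omega$ and $t_0=0$, we construct decreasing $k$-boxes $F_k$, strictly increasing times $t_k$, decreasing cylinders $H_k$ with compact bases in $\Y^{t_k}$, and bits $b_k$.
They will satisfy, for $k\ge1$:
\begin{enumerate}
\item[(a)] $P_\theta(H_k\setminus U)>0$ for all $\theta\in F_k$;
\item[(b)] $\xi_k=b_k$ and $\tau>k$ on $H_k$, and $g_k=b_k$ on $F_k$;
\item[(c)] $\hat\theta_{t_k}(\omega)$ is within $2/k$ of $\theta$ for all $\omega\in H_k$ and $\theta\in F_k$.
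\end{enumerate}
Condition (a) also holds for $k=0$.

Given stage $k-1$, the box $F_{k-1}$ is covered by the sets
\[
\bigl\{\theta\in F_{k-1}:P_\theta\bigl((H_{k-1}\cap\{\xi_k=b\})\setminus U\bigr)\ge1/m\bigr\},
\qquad b\in\{0,1\},\ m\ge1.
\]
These are closed, since $P_\theta(B\setminus U)=\inf_nP_\theta(B\cap\{\tau>n\})$ is upper semicontinuous in $\theta$ for $B\in\bigcup_t\F_t$.
By Baire's theorem one of them, with indices $b_k$ and $m$, has interior in $F_{k-1}$, and so contains a $(k-1)$-box.
Set all free entries of row $k$ equal to $b_k$.
This gives a $k$-box $F'$ on which $g_k=b_k$.

Let $B=H_{k-1}\cap\{\xi_k=b_k\}\cap\{\tau>k\}$, so that $P_\theta(B\setminus U)\ge1/m$ on $F'$.
Pick $\theta^*\in F'$.
By condition 2 and inner regularity, there are $t_k>t_{k-1}$ and a cylinder $H_k\subseteq B$ with compact base in $\Y^{t_k}$ such that $P_{\theta^*}(B\setminus H_k)<1/m$ and $\hat\theta_{t_k}$ is within $1/k$ of $\theta^*$ on $H_k$.
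By condition 1, there is a $k$-box $F_k\subseteq F'$ containing $\theta^*$ on which $P_\theta(B\setminus H_k)<1/m$ and $\theta$ is within $1/k$ of $\theta^*$.
Now (a), (b) and (c) hold.

By compactness there is a $\theta\in\bigcap_kF_k$.
The $H_k$ are decreasing nonempty cylinders with compact bases, so a diagonal argument gives an $\omega\in\bigcap_kH_k$.
Then $\xi(\omega)=g(\theta)$ and $\hat\theta_{t_k}(\omega)\to\theta$, so $\omega\in A$.
But $\tau(\omega)=\infty$.
\end{proof}

For instance, the theorem applies to i.i.d.\ $N(\theta,1)$ observations with $\theta\in[0,1]$, taking $\hat\theta_t$ to be the sample mean and $\xi_k=\ones\{Y_k>0\}$.

\subsection{The classical hypotheses}

\begin{corollary}\label{cor:coins}
Let $\Y=\{0,1\}$, and let $\Pc_0$ be the set of i.i.d.\ laws with bias in $[1/3,2/3]$.
There is a Borel event $A$ with the following properties.
\begin{enumerate}
\item $P(A)=0$ for every stationary law $P$, and for every law of independent flips with biases in $[1/3,2/3]$.
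\item $\nu(A)=1$ for every hypothesis containing $\Pc_0$.
\item For the hypothesis $\Pc_0$, every law $R$ with $R\le\nu$ on $\F$ has $R(A)=0$. Hence $\nu$ is not the upper envelope of any set of laws.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:fail} with $\hat\theta_t$ the frequency of ones, $\xi_k=Y_k$, and $S\subseteq[1/3,2/3]$ a Cantor set of irrationals.
Let $A$ be the second of the two events in \eqref{eq:bad}.

1. Under an ergodic or an independent law, $\limsup_t\hat\theta_t$ is almost surely constant.
So up to a null set $A$ contains at most one sequence, and that sequence has irrational frequency.
The independent laws in question have no atoms.
An atom of a stationary law is periodic, by Poincar\'e recurrence, and so has rational frequency.
General stationary laws follow by ergodic decomposition.

2. It suffices to treat $\Pc_0$.
For each $N$, the event that $\hat\theta_t$ does not converge is contained in
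\[
\bigcup_{t\ge n\ge N}\{|\hat\theta_t-\hat\theta_n|>2n^{-1/4}\}.
\]
This set has the form $\{\tau<\infty\}$.
By Hoeffding's inequality its probability under each law in $\Pc_0$ is at most $\sum_{t\ge N}2e^{-2\sqrt t}$.
So the first event in \eqref{eq:bad} is $\nu$-null, and subadditivity gives $\nu(A)=1$.

3. Let $H\subseteq A$ be compact, and choose $B_n\in\F_n$ decreasing to $H$.
Then $R(H)\le\nu(B_n)=\mu(B_n)$.
The continuous functions $\theta\mapsto P_\theta(B_n)$ decrease to $0$ on $[1/3,2/3]$, so $\mu(B_n)\to0$ by Dini's theorem.
Inner regularity gives $R(A)=0$.
\end{proof}

\begin{remark}
Randomized tests, such as those based on conformal martingales~\cite{vovk21}, do no better.
Suppose a randomized test of level $\alpha$ stops almost surely on each sequence in $A$.
For $0<c<1$, stop when the chance that it has already stopped, given the data so far, exceeds $c$.
This is a nonrandomized test of level $\alpha/c$ that stops on $A$.
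Hence $\alpha\ge\nu(A)$.
\end{remark}

We can now say exactly which i.i.d.\ hypotheses on a finite alphabet have an e-process for every null event.
The same proof covers families of ergodic laws.

\begin{theorem}\label{thm:classify}
Let $\Y$ be finite, and suppose the weak closure of $\Pc$ consists of stationary ergodic laws, as it does for any set of i.i.d.\ laws.
Then $\mu$ and $\nu$ have the same Borel null sets if and only if $\Pc$ is countable and weakly closed.
\end{theorem}
\begin{proof}
Identify a law $P$ with the point $(P[s])_s$ of a countable product of unit intervals.
Let $\hat\theta_t$ be the vector of empirical block frequencies in $Y_1,\dots,Y_t$.
It converges to $P$ almost surely when $P$ is ergodic.

Suppose some weak limit $P$ is not in $\Pc$.
Then $A=\{\hat\theta_t\to P\}$ has $\mu(A)=0$ and $P(A)=1$.
Any set $\{\tau<\infty\}\supseteq A$ is open, so the portmanteau theorem gives $\mu(\tau<\infty)=1$.
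Thus $\nu(A)=1$.

Suppose $\Pc$ is closed and uncountable.
Only countably many ergodic laws have atoms, so $\Pc$ contains a Cantor set $S$ of atomless laws.
Let $\xi$ be the concatenation of fixed-length binary codes for $Y_1,Y_2,\dots$.
The event of Theorem~\ref{thm:fail} has $\mu(A)=0$ and $\nu(A)=1$.

Finally suppose $\Pc$ is countable and closed, and let $\mu(A)=0$.
We use the revision game, with the notation of \S\ref{sec:holds}.
Each point of the countable compact space $\Pc$ has a neighborhood in which all other points have smaller Cantor--Bendixson rank.
Gambler confines $Q_{t+1}^\circ$ to such a neighborhood of $Q_t^\circ$.
Then $Q_t^\circ$ is eventually constant in every play.

Fix a strategy for World.
For $s$ with $G[s]>0$, let $J_s$ be the closed set of $\omega\in[s]$ such that every prefix $s'$ of $\omega$ extending $s$ has $G[s']>0$ and $P^{s'}=P^s$.
These countably many sets cover $G$-almost all of $\Omega$.
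By \eqref{eq:G}, the restriction of $G$ to $J_s$ is a constant multiple of the restriction of $P^s$.
So $G(A)=0$, and Theorem~\ref{thm:minimax} gives $\nu(A)=0$.
\end{proof}

The sufficiency part can also be deduced from the classical fact that a countable weakly compact set of Radon probabilities on a metric space is uniformly tight; see~\cite[Chapter 8]{bogachev}.

\section{Discussion and Future Work}

E-processes are game-theoretic in the same strong sense as supermartingales: their price is a replication cost, and it obeys a minimax theorem.
The program of lifting measure-theoretic statements to betting statements nevertheless has a limit.
Probability zero under every law in the hypothesis is not enough, even for coin flips.
The statement must also survive small revisions of the law in the light of the data.

Three questions are left open here.
\begin{enumerate}
\item \emph{A structural criterion.}
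Theorem~\ref{thm:minimax} characterizes $\nu(A)$ for each event, and Theorem~\ref{thm:classify} settles the null sets for one class of hypotheses.
We do not have a condition on a general $\Pc$ alone that is necessary and sufficient for $\mu=\nu$.

\item \emph{Larger alphabets.}
The minimax theorem holds on Polish spaces, but Theorem~\ref{thm:fork} is proved only for finite $\Y$.
A version for Polish $\Y$ should contain the theorem of~\cite{mps}, and may need readings tailored to the event.

\item \emph{Explicit strategies.}
Gambler's strategy in Theorem~\ref{thm:tests} is explicit once a test is given, while World's strategy uses determinacy and compactness.
It would be useful to know when World's certificate can be taken to be a countable tree of closed sets of laws, like the boxes in Theorem~\ref{thm:fail}.
\end{enumerate}

\end{document}
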